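\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
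\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{An integral tensor product theorem for Kisin modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tensor product theorem of Levin and Wang-Erickson determines the Harder--Narasimhan filtration of a tensor product of Kisin modules modulo $p$, but not modulo $p^n$. We determine it modulo $p^n$ up to an error that is independent of the ranks and of the number of factors, and is best possible. We also find exactly when the product formula for slopes holds. For flat Kisin modules, we show that the Harder--Narasimhan filtration integrates to a flow on norms which commutes with tensor products. We apply this to extend Fargues's reduction theory to Kisin modules with $G$-structure.
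\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{HN-theory}
Fix a prime $p$. Fargues \cite{Fa1} equipped finite flat group schemes of $p$-power order with a Harder--Narasimhan filtration (\emph{HN-filtration}). Levin and Wang-Erickson \cite{LW} extended it to torsion Kisin modules of any height. Such a module $\fM$ has a canonical increasing filtration $\fM^{\le a}$ whose graded piece $\gr^a\fM$ is semi-stable of slope $a$. The \emph{slopes} of $\fM$ are the numbers $a$, counted $\rk\gr^a\fM$ times. We call the difference between the largest and the smallest slope the \emph{width} of $\fM$.

The main theorem of \cite{LW} says that semi-stability is preserved by tensor products. For modules killed by $p$, it follows that the HN-filtration commutes with tensor products. Modulo $p^n$ this is false, because the graded pieces of a free module need not be free. For instance, there is a module $\fM$, free of rank two modulo $p^2$, with slopes $0,w/2,w/2,w$ (Example \ref{eg:small}). The product formula would make $0$ a slope of $\fM\otimes\fM$ with multiplicity $1/2$. This paper is about what replaces that formula.

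\subsection{The tensor product theorem modulo $p^n$}
Let $\fM$ be a Kisin module that is free over $\fS_n=\fS/p^n$. A basis $(m_i)$ with labels $a_i\in\Q$ is \emph{adapted} if each $(\fM/p)^{\le a}$ is spanned by the $m_i$ with $a_i\le a$. Adapted bases always exist. Our main result has no semi-stability hypothesis.

\begin{thm}[Theorem \ref{thm:main}, Proposition \ref{prop:sharp}]\label{thm:A}
Let $\fM_1,\dots,\fM_r$ be Kisin modules of width at most $w$ that are free over $\fS_n$, and let $\fN$ be any Kisin module killed by $p^n$. Let $(m_i)$ be the basis of $\fM=\fM_1\otimes\dots\otimes\fM_r$ obtained by multiplying adapted bases, the label $a_i$ being the sum of the labels of the factors. Put $\Fil^c=\bigoplus_i m_i\otimes\fN^{\le c-a_i}$. Then for all $c$,
\[
\Fil^{c-(n-1)w}\subset(\fM\otimes\fN)^{\le c}\subset\Fil^{c+(n-1)w}.
\]
For every $p$ and $n$, the constant $n-1$ is best possible in both inclusions.
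\end{thm}

The case $n=1$ is the tensor product theorem modulo $p$, and the case $w=0$ contains the theorem of \cite{LW} for free modules. The error does not depend on $r$, although the width of $\fM$ can be $rw$. The freeness hypothesis cannot be dropped (Example \ref{eg:nonfree}).

We also have exact results. It is enough for one factor to be semi-stable, and the product formula holds only in the obvious case. Call a Kisin module that is free over $\fS_n$ \emph{of type HN} if all its graded pieces $\gr^a$ are free over $\fS_n$.

\begin{thm}[Theorems \ref{thm:one} and \ref{thm:iff}]\label{thm:B}
Let $\fM,\fN$ be torsion Kisin modules.
\begin{enumerate}
\item If $\fM$ is semi-stable, then $\fM\simeq\bigoplus_i\fS_{n_i}$ as a module. Modulo $u$-torsion, the HN-filtration of $\fM\otimes\fN$ is the direct sum of those of the $\fN/p^{n_i}$, shifted by the slope of $\fM$.
\item If $\fM$ and $\fN$ are free over $\fS_n$, then the product formula
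\[
\rk\gr^c(\fM\otimes\fN)=\frac1n\sum_{a+b=c}\rk\gr^a\fM\cdot\rk\gr^b\fN\qquad\text{for all }c
\]
holds if and only if $\fM$ or $\fN$ is of type HN.
\end{enumerate}
\end{thm}

When $\fN$ is also semi-stable, (1) is the full statement of \cite[Thm.~3.1.1]{LW}.

\subsection{The tensor product theorem in characteristic 0}
For flat Kisin modules there is a statement with no error term and no hypothesis. Let $V$ be the Galois representation attached to an isogeny class $\fD$ of flat Kisin modules. The balls of a Galois-invariant norm $\alpha$ on $V$ give a chain of flat Kisin modules in $\fD$. The successive quotients over one period add up to a $p$-torsion Kisin module $\ov\fD_\alpha$. A filtration of $\ov\fD_\alpha$ compatible with this direct sum is a tangent vector at $\alpha$ to the space of norms, so the HN-filtration is a vector field on the invariant norms.

\begin{thm}[Theorem \ref{thm:flow}]\label{thm:C}
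This vector field has a unique flow $\alpha\mapsto\alpha_t$, $t\ge0$. The flow is functorial, and
\[
(\alpha\otimes\beta)_t=\alpha_t\otimes\beta_t\qquad\text{for all }t\ge0.
\]
For large $t$ all balls of $\alpha_t$ are of type HN, and $\alpha_t/t$ tends to the HN-filtration of $\fD$.
\end{thm}

The known tensor product theorems modulo $p$ and up to isogeny are the derivatives of this identity at $t=0$ and $t=\infty$.

\subsection{Kisin modules with $G$-structure}
Every flat Kisin module is isogenous to one of type HN \cite[\S6.4]{LW}, \cite[Thm.~3.26]{PI}. The proofs follow Fargues's descent algorithm \cite{Fa2}, which treats one slope at a time and does not keep track of tensors. Theorem \ref{thm:C} lets us do this with $G$-structure.

\begin{thm}[Theorem \ref{thm:G}]\label{thm:D}
Let $G$ be a connected reductive group over $\Z_p$ and let $\fP$ be a $G$-Kisin module over $\fS$. The flow preserves the Galois-fixed locus in the Bruhat--Tits building of $G$. In finite time it reaches a point whose balls are of type HN in every representation of $G$.
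\end{thm}

In general no such point lies in the orbit of the given hyperspecial point (Example \ref{eg:SL2}). We also extend Theorem \ref{thm:A} to all representations of $G$, with an error independent of the representation (Theorem \ref{thm:Gn}).

\subsection{Related results}
Cornut \cite{Co1} gave another approach to tensor product theorems, through convex projections in buildings. Cornut and Peche Irissarry \cite{CPI} used it for Breuil--Kisin--Fargues modules. They prove compatibility with tensor products modulo $p$, for flat modules of type HN, and for the modifications of vector bundles attached to isogeny classes. They define the HN-filtration on all torsion modules, but we know of no earlier description of it on tensor products modulo $p^n$ beyond the semi-stable case. We use the theorem of \cite{LW} as an input and do not reprove it.

The idea of moving a norm in the direction of the HN-filtration of its reduction is not ours. It is a continuous form of the algorithms of Langton \cite{La} and Fargues, and it belongs to the program of Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP}. Peche Irissarry \cite[Thm.~1.4]{PI} showed that the $G$-Kisin modules of ordinary crystalline representations are of type HN. The exactness argument in Lemma \ref{lem:split} is hers.

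\subsection{Notation}
Let $K/\Q_p$ be finite, with residue field $k$ and ramification index $e$. Let $\fS=W(k)[\![u]\!]$, with the Frobenius lift $\varphi(u)=u^p$, and let $E(u)$ be the Eisenstein polynomial of a uniformizer. Write $\Gamma$ for the absolute Galois group of $k(\!(u)\!)$. We write $T(\fM)$ for the $\Gamma$-module attached to a Kisin module by Fontaine's covariant exact tensor equivalence \cite{Fo}. For commensurable $\fS$-modules, put $[A:B]=\ell_\fS(A/A\cap B)-\ell_\fS(B/A\cap B)$. Filtrations are increasing and indexed by $\R$.

\section{HN-theory}

This section collects the results of \cite{LW} that we need and draws two consequences.

\subsection{Slopes of Kisin modules}
A \emph{Kisin module} is a finitely generated $\fS$-module $\fM$ without $u$-torsion, with an isomorphism $\varphi^*\fM[1/E]\simeq\fM[1/E]$. We write $\varphi$ for the corresponding semi-linear map. If $\fM$ is \emph{torsion}, that is, killed by a power of $p$, then inverting $E$ is the same as inverting $u$. In this case $\rk\fM$ is the length of $\fM[1/u]$ over $\fS[1/u]$, the degree is $\deg\fM=\frac1e[\fM:\fS\varphi(\fM)]$, and the slope is $\deg\fM/\rk\fM$. The module is \emph{semi-stable} if no subobject has smaller slope. A subobject is \emph{strict} if the quotient has no $u$-torsion. Strict subobjects correspond to $\Gamma$-submodules of $T(\fM)$. We write $\HN(\fM)$ for the convex polygon having the slopes of $\fM$.

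The following facts are in \cite[\S\S2.3, 2.4, 3.1, 5.2, 6.2--6.4]{LW}; see also \cite{CPI,PI}.
\begin{itemize}
\item[(HN1)] The HN-filtration is functorial. Having all slopes $\le a$ passes to quotients and extensions. Having all slopes $\ge a$ passes to subobjects and extensions.
\item[(HN2)] The semi-stable modules of a given slope form an abelian category, in which kernels and cokernels are those of $\fS$-modules.
\item[(HN3)] For a subobject $\fM'\subset\fM$, the point $(\rk\fM',\deg\fM')$ lies on or above $\HN(\fM)$. It is a vertex only if $\fM'$ is a step of the HN-filtration. For any filtration $\cH$ by strict subobjects, $\HN(\fM)\ge\HN(\gr_\cH\fM)$.
\item[(HN4)] The tensor product of semi-stable torsion modules of slopes $a$ and $b$ is semi-stable of slope $a+b$. On modules killed by $p$, the HN-filtration commutes with tensor products, duals, and symmetric and exterior powers.
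\item[(HN5)] A flat Kisin module is \emph{of type HN} if it is a successive extension of flat Kisin modules whose reductions modulo $p$ are semi-stable of increasing slopes. Every isogeny class $\fD=\fM[1/p]$ contains one, and its filtration induces the HN-filtration of $\fD$. One has $\HN(\fM/p)\le\HN(\fD)$, with equality if and only if $\fM$ is of type HN.
\end{itemize}

If $\fM$ is free over $\fS_n$, then $\fM/p$ is both a subobject and a quotient of $\fM$, and $\fM$ is a successive extension of copies of $\fM/p$. So $\fM$ and $\fM/p$ have the same width.

\subsection{Two consequences}

\begin{lem}\label{lem:bilinear}
Let $\fM\times\fN\to\fQ$ be a $\varphi$-equivariant bilinear map of torsion Kisin modules. It sends $\fM^{\le a}\times\fN^{\le b}$ into $\fQ^{\le a+b}$.
\end{lem}

\begin{proof}
We may assume that $a$ and $b$ are slopes, and induct on $a+b$. The map $\fM^{\le a}\otimes\fN^{\le b}\to\fQ/\fQ^{\le a+b}$ then factors through $\gr^a\fM\otimes\gr^b\fN$. It vanishes by (HN4) and (HN1).
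\end{proof}

\begin{lem}\label{lem:standard}
A semi-stable torsion Kisin module $\fM$ is isomorphic as an $\fS$-module to $\bigoplus_i\fS_{n_i}$ for some integers $n_i\geq 1$.
\end{lem}

\begin{proof}
By (HN2), each $p^j\fM/p^{j+1}\fM$ is free over $k[\![u]\!]$. Choose a basis of $\fM/p$ that splits the flag of kernels of the surjections $p^j:\fM/p\to p^j\fM/p^{j+1}\fM$. Suppose that a basis vector first dies at $j=n_i$. Any lift $m$ satisfies $p^{n_i}m\in p^{n_i+1}\fM$, so some lift is killed by $p^{n_i}$. The resulting map $\bigoplus_i\fS_{n_i}\to\fM$ is bijective on the graded pieces of the $p$-adic filtration.
\end{proof}

\section{The tensor product theorem modulo $p^n$}

\subsection{Statement and strategy}
We keep the notation of Theorem \ref{thm:A}.

\begin{thm}\label{thm:main}
For all $c$, we have $\Fil^{c-(n-1)w}\subset(\fM\otimes\fN)^{\le c}\subset\Fil^{c+(n-1)w}$.
\end{thm}

Comparing ranks gives the numerical form.

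\begin{cor}
List in increasing order the slopes of $\fM\otimes\fN$. List in the same way the sums $a^{(1)}+\dots+a^{(r)}+b$, where $a^{(l)}$ runs over the slopes of $\fM_l/p$ and $b$ over those of $\fN$. Corresponding terms differ by at most $(n-1)w$.
\end{cor}

In particular, the slopes of $\fM_1^{\otimes r}$ satisfy the central limit theorem as $r\to\infty$, and the variance is that of the slopes of $\fM_1/p$. In Example \ref{eg:small} this is twice the variance of the slopes of $\fM_1$.

The difficulty is that $\Fil$ is not stable under $\varphi$. However, each time $\varphi$ raises the label in one tensor factor, it also produces a factor of $p$. We therefore give $p$ a negative weight that slightly overcompensates. This yields a $\varphi$-stable filtration whose graded pieces are controlled by the theorem modulo $p$. The opposite inclusion comes from contraction against the dual.

\subsection{Proof of Theorem \ref{thm:main}}

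\begin{defn}
Let $(m_i)$ be an adapted basis of a Kisin module that is free over $\fS_n$. Write $\varphi(m_i)=\sum_jc_{ji}m_j$ with $c_{ji}\in\fS_n[1/u]$. For $w\ge0$, the basis is \emph{$w$-adapted} if, for every integer $s\ge0$,
\[
a_j-a_i>sw\quad\Longrightarrow\quad p^{s+1}\mid c_{ji}.
\]
\end{defn}

\begin{lem}\label{lem:adapted}
An adapted basis of a module of width at most $w$ is $w$-adapted. A tensor product of $w$-adapted bases is $w$-adapted.
\end{lem}

\begin{proof}
The condition for $s=0$ holds for every adapted basis, since the HN-filtration modulo $p$ is $\varphi$-stable. If the width is at most $w$, the conditions for $s\ge1$ are empty.

A product of adapted bases is adapted by (HN4). A non-zero matrix entry for the product is a product of entries $c^{(l)}$, one from each factor. If $p^{s_l}$ exactly divides $c^{(l)}$, the label in the $l$th factor rises by at most $s_lw$. So a total rise greater than $sw$ forces $\sum_ls_l>s$.
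\end{proof}

\begin{prop}\label{prop:key}
If $(m_i)$ is a $w$-adapted basis of $\fM$, then $m_i\in\fM^{\le a_i+(n-1)w}$.
\end{prop}

\begin{proof}
Fix $w'>w$. For $0\le s<n$, give $p^sm_i$ the weight $a_i-sw'$. Let $\cG^c$ be the $\fS$-span of the $p^sm_i$ of weight at most $c$.

Consider a non-zero term $p^sc_{ji}m_j$ of $\varphi(p^sm_i)$, and let $p^{s'}$ exactly divide $c_{ji}$. The term is a multiple of $p^{s+s'}m_j$, which has weight
\[
a_j-(s+s')w'\le(a_i-sw')-s'(w'-w).
\]
Hence $\cG^c$ is a subobject of $\fM$. Moreover, the weight is preserved only when $s'=0$ and $a_j=a_i$. This gives an isomorphism of Kisin modules
\[
\gr^c_\cG\fM\simeq\bigoplus_{s=0}^{n-1}\gr^{c+sw'}(\fM/p).
\]
By (HN1), all slopes of $\cG^c$ are at most $c+(n-1)w'$. Therefore $m_i\in\cG^{a_i}\subset\fM^{\le a_i+(n-1)w'}$. Now let $w'$ decrease to $w$.
\end{proof}

\begin{prop}\label{prop:both}
Suppose that a basis $(m_i)$ of $\fM$ and the dual basis $(m_i^\vee)$ of $\fM^\vee$, with labels $-a_i$, are both $w$-adapted. Then the inclusions of Theorem \ref{thm:main} hold for every $\fN$ killed by $p^n$.
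\end{prop}

\begin{proof}
Put $\delta=(n-1)w$. Proposition \ref{prop:key} and Lemma \ref{lem:bilinear} give
\[
m_i\otimes\fN^{\le c-\delta-a_i}\subset(\fM\otimes\fN)^{\le c}.
\]
Conversely, let $z=\sum_im_i\otimes z_i$ lie in $(\fM\otimes\fN)^{\le c}$. The contraction $\fM^\vee\times(\fM\otimes\fN)\to\fN$ sends $(m_i^\vee,z)$ to $z_i$. Since $m_i^\vee\in(\fM^\vee)^{\le-a_i+\delta}$, Lemma \ref{lem:bilinear} gives $z_i\in\fN^{\le c+\delta-a_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (HN4), the dual bases of the $\fM_l^\vee$ are adapted, and these modules have width at most $w$. Apply Lemma \ref{lem:adapted} to the $\fM_l$ and to their duals, and then Proposition \ref{prop:both}.
\end{proof}

\subsection{One semi-stable factor}
Write $\fY^\natural$ for the quotient of $\fY$ by its $u$-power torsion.

\begin{thm}\label{thm:one}
Let $\fM,\fN$ be torsion Kisin modules, with $\fM$ semi-stable of slope $a$. Any isomorphism of modules $\fM\simeq\bigoplus_i\fS_{n_i}$ identifies $((\fM\otimes\fN)^\natural)^{\le c}$ with $\bigoplus_i((\fN/p^{n_i})^\natural)^{\le c-a}$.
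\end{thm}

\begin{proof}
Write $\fM=X\otimes_{\Z_p}\fS$ with $X=\bigoplus_i\Z/p^{n_i}$, and let $\Lambda=\End(X)$. The Frobenius of $\fM$ is $\gamma\circ(1\otimes\varphi)$ for a unit $\gamma$ of $\Lambda\otimes_{\Z_p}\fS[1/u]$. If $\fY$ is a torsion Kisin module with an action of $\Lambda$, let $\fY^\gamma$ be the same module with Frobenius $\gamma\circ\varphi$. This operation is exact. For $\fY=(X\otimes_{\Z_p}\fN)^\natural=\bigoplus_i(\fN/p^{n_i})^\natural$ it gives $(\fM\otimes\fN)^\natural$.

The HN-filtration of $\fY$ is $\Lambda$-stable by (HN1). So it suffices to show that if $\fY$ is semi-stable of slope $b$, then $\fY^\gamma$ is semi-stable of slope $a+b$.

Let $J$ be the radical of $\Lambda$. We have $\Lambda/J=\prod_j\End_{\F_p}(X_j)$, where
\[
X_j=(X[p]\cap p^{j-1}X)/(X[p]\cap p^jX).
\]
In the abelian category of (HN2), filter $\fY$ by the powers of $J$ and apply central idempotents. This reduces us to the case where $\Lambda$ acts through one $\End(X_j)$. Then $\fY=X_j\otimes_{\F_p}\fY'$ with $\fY'$ semi-stable of slope $b$, and $\fY^\gamma=\fM_{(j)}\otimes\fY'$, where
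\[
\fM_{(j)}=(\fM[p]\cap p^{j-1}\fM)/(\fM[p]\cap p^j\fM).
\]
By (HN2), $\fM_{(j)}$ is semi-stable of slope $a$. We conclude by (HN4).
\end{proof}

\subsection{The product formula}

\begin{thm}\label{thm:iff}
Let $\fM,\fN$ be free over $\fS_n$. The product formula of Theorem \ref{thm:B}(2) holds if and only if $\fM$ or $\fN$ is of type HN.
\end{thm}

\begin{proof}
Put $\fQ=\fM\otimes\fN$ and $\nu(a,b)=\frac1n\rk\gr^a\fM\cdot\rk\gr^b\fN$. If $\fM$ is of type HN, its HN-filtration splits as a filtration of modules. The filtration $\sum_a\fM^{\le a}\otimes\fN^{\le c-a}$ then has the semi-stable graded pieces $\bigoplus_{a+b=c}\gr^a\fM\otimes\gr^b\fN$. So it is the HN-filtration of $\fQ$, and the formula holds.

Suppose that neither module is of type HN. Let $a$ and $b$ be the smallest slopes for which $\gr^a\fM$ and $\gr^b\fN$ are not free. We will show that
\[
\rk\fQ^{\le a+b}>\sum_{a'+b'\le a+b}\nu(a',b').\tag{$*$}
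\]
The module $\fM'=\fM^{<a}$ is free. It is a direct summand of $\fM$, since $\fM''=\fM/\fM'$ is maximal Cohen--Macaulay over the Gorenstein ring $\fS_n$. Define $\fN',\fN''$ in the same way, and choose module splittings. Let $\pi:\fQ\to\fM''\otimes\fN''$ be the projection.

By Lemma \ref{lem:bilinear}, $\fQ^{\le a+b}\cap\ker\pi$ contains
\[
\Big(\sum_{a'<a}\fM^{\le a'}\otimes\fN^{\le a+b-a'}\Big)\oplus\Big(\sum_{b'<b}(\fM'')^{\le a+b-b'}\otimes\fN^{\le b'}\Big).
\]
The rank of this module is the right side of $(*)$ with the term $\nu(a,b)$ omitted. It remains to show that $\rk\pi(\fQ^{\le a+b})>\nu(a,b)$.

Let $\fZ=(\fM''\otimes\fN'')^{\le a+b}$. For $j\le n$ we have $\fN''/p^j\simeq\fN''[p^j]$, whose slopes are at least $b$. By Theorem \ref{thm:one}, the slopes of $\gr^{a'}\fM\otimes\fN''$ are at least $a'+b$. So $\fZ\subset\gr^a\fM\otimes\fN''$, and by symmetry
\[
\fZ\subset\fK'':=(\gr^a\fM\otimes\fN'')\cap(\fM''\otimes\gr^b\fN).
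\]
The splittings show that $\pi$ maps $\fK=(\fM^{\le a}\otimes\fN)\cap(\fM\otimes\fN^{\le b})$ onto $\fK''$, with kernel $\fM'\otimes\fN^{\le b}+\fM^{\le a}\otimes\fN'$. This kernel lies in $\fQ^{\le a+b}$. Hence $\fK\to\fQ/\fQ^{\le a+b}$ factors through $\fK''$, and the induced map kills $\fZ$ by (HN1). Thus $\fZ\subset\pi(\fQ^{\le a+b})$.

Finally, write $\gr^a\fM\simeq\bigoplus_i\fS_{n_i}$ and $\gr^b\fN\simeq\bigoplus_j\fS_{n'_j}$. Theorem \ref{thm:one}, applied to $\gr^a\fM\otimes\fN''$, gives
\[
\rk\fZ\ge\sum_i\rk\big((\gr^b\fN)[p^{n_i}]\big)=\sum_{i,j}\min(n_i,n'_j)>\sum_{i,j}\frac{n_in'_j}{n}=\nu(a,b).
\]
The inequality is strict because some $n_i$ and some $n_j'$ are less than $n$.
\end{proof}

\section{HN-theory of normed Kisin modules}

In this section we construct the flow of Theorem \ref{thm:C}. Let $\fD=\fM[1/p]$ for a flat Kisin module $\fM$, and let $V=T(\fM)[1/p]$.

\subsection{Norms and their reductions}
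Each $\Gamma$-stable lattice $T\subset V$ comes from a unique flat Kisin module $\fM(T)\subset\fD$. It is the intersection of $\fD$ with the \'etale $\varphi$-module of $T$ \cite[Lem.~2.1.15]{Ki}. This description shows that if $\fM$ has height in $[-h,h]$, then so does $\fM(T)$. It also shows that for $pT\subset T'\subset T$, the module $\fM(T')/p\fM(T)$ is the strict subobject of $\fM(T)/p$ attached to $T'/pT$.

We write norms additively. A \emph{norm} is a map $\alpha:V\to\R\cup\{-\infty\}$, finite except at $0$, such that $\alpha(v+v')\le\max(\alpha(v),\alpha(v'))$ and $\alpha(cv)=\alpha(v)-v_p(c)$. Its \emph{balls} are the lattices $T_s(\alpha)=\{\alpha\le s\}$, and we put $T_{<s}(\alpha)=\{\alpha<s\}$. The norms form a complete metric space for $d(\alpha,\beta)=\sup_{v\neq0}|\alpha(v)-\beta(v)|$. The \emph{reduction} of $\alpha$ is the graded $\F_p$-vector space
\[
\ov V_\alpha=\bigoplus_{s\in\R/\Z}T_s(\alpha)/T_{<s}(\alpha),
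\]
where the quotients for $s$ and $s-1$ are identified by $p$. Lifting a homogeneous basis of $\ov V_\alpha$ gives an \emph{orthogonal} basis $(v_i)$, meaning that $T_s(\alpha)=\bigoplus_ip^{\lceil\alpha(v_i)-s\rceil}\Z_pv_i$ for all $s$.

If $\alpha$ is $\Gamma$-invariant, then $\ov V_\alpha$ is the $\Gamma$-module of the $p$-torsion Kisin module
\[
\ov\fD_\alpha=\bigoplus_{s\in\R/\Z}\fM(T_s(\alpha))/\fM(T_{<s}(\alpha)).
\]
Its slopes lie in $[-h,h]$. We write $P(\alpha)$ for its HN-polygon. Its HN-filtration is graded, and we also view it as a filtration of $\ov V_\alpha$.

\begin{lem}\label{lem:red}
The reduction $(\fD,\alpha)\mapsto\ov\fD_\alpha$ commutes with tensor products, duals, and symmetric and exterior powers.
\end{lem}

\begin{proof}
Lift a homogeneous basis of $\ov\fD_\alpha$ to elements $m_i\in\fM(T_{s_i}(\alpha))$. By Nakayama's lemma, $\fM(T_s(\alpha))=\bigoplus_ip^{\lceil s_i-s\rceil}\fS m_i$ for all $s$. Choose $m'_j,s'_j$ in the same way for $(\fD',\beta)$. By definition $T_s(\alpha\otimes\beta)=\sum_{s'}T_{s'}(\alpha)\otimes T_{s-s'}(\beta)$. Since Fontaine's functor is an exact tensor equivalence, the \'etale $\varphi$-module of this lattice has the basis $p^{\lceil s_i+s'_j-s\rceil}m_i\otimes m'_j$. Intersecting with $\fD\otimes\fD'$, we see that these elements are an $\fS$-basis of $\fM(T_s(\alpha\otimes\beta))$. So the natural map from $\ov\fD_\alpha\otimes\ov{\fD'}_\beta$ to the reduction of $\alpha\otimes\beta$ takes a basis to a basis. The other cases are the same, using the dual basis or the monomials in the $m_i$.
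\end{proof}

Next we describe the norms near $\alpha$. Let $3\varepsilon$ be the smallest gap between two values of $\alpha$, and call $\beta$ \emph{near} $\alpha$ if $d(\alpha,\beta)<\varepsilon$. For each value $s$ of $\alpha$, we then have $T_{s-\varepsilon}(\beta)=T_{<s}(\alpha)$ and $T_{s+\varepsilon}(\beta)=T_s(\alpha)$. The balls $T_{s+c}(\beta)$ with $|c|\le\varepsilon$ define a graded filtration $\cH^c$ of $\ov V_\alpha$, which determines $\beta$. Every graded filtration with jumps in $(-\varepsilon,\varepsilon)$ occurs. Explicitly, let $(v_i)$ be any $\alpha$-orthogonal basis whose reduction splits $\cH$, with jumps $c_i$. Then $(v_i)$ is $\beta$-orthogonal and $\beta(v_i)=\alpha(v_i)+c_i$.

If $\alpha$ is invariant, then $\beta$ is invariant exactly when $\cH$ is $\Gamma$-stable. In that case (HN3) gives
\[
\ov\fD_\beta=\gr_\cH\ov\fD_\alpha\qquad\text{and}\qquad P(\alpha)\ge P(\beta).\tag{$\dagger$}
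\]

\subsection{The flow}
Let $\alpha$ be invariant. Call an orthogonal basis $(v_i)$ \emph{adapted}, with labels $a_i$, if its reduction splits the HN-filtration with slopes $a_i$. For small $\eta>0$, let $\alpha^{[\eta]}$ be the invariant norm near $\alpha$ given by $\cH^c=\ov V_\alpha^{\le c/\eta}$. Every adapted basis is orthogonal for $\alpha^{[\eta]}$, and
\[
\alpha^{[\eta]}(v_i)=\alpha(v_i)+\eta a_i.
\]
By $(\dagger)$, the same basis is adapted for $\alpha^{[\eta]}$, with the same labels.

\begin{defn}
A \emph{trajectory} is a continuous path $t\mapsto\alpha_t$ of invariant norms such that, for every $t$, we have $\alpha_{t+\eta}=\alpha_t^{[\eta]}$ for all sufficiently small $\eta>0$.
\end{defn}

\begin{thm}\label{thm:flow}
Every invariant norm $\alpha$ is the origin of a unique trajectory $(\alpha_t)_{t\ge0}$. The trajectories have the following properties.
\begin{enumerate}
\item If a morphism $f:\fD\to\fD'$ satisfies $\beta\circ f\le\alpha$, then $\beta_t\circ f\le\alpha_t$ for all $t$.
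\item We have $(\alpha\otimes\beta)_t=\alpha_t\otimes\beta_t$ for all $t$, and likewise for duals and for symmetric and exterior powers.
\item The polygon $P(\alpha_t)$ is non-decreasing in $t$, and equals $\HN(\fD)$ for large $t$. Whenever $P(\alpha_t)=\HN(\fD)$, every $\fM(T_s(\alpha_t))$ is of type HN.
\item The HN-filtration of $\fD$ is given by $V^{\le a}=\{v:\lim_{t\to\infty}\alpha_t(v)/t\le a\}$.
\end{enumerate}
\end{thm}

\begin{proof}
We use \emph{continuous induction}: a subset of $[t_0,\infty)$ is the whole interval if it contains $t_0$, is closed under increasing limits, and contains a right neighborhood of each of its points. This gives uniqueness at once.

The path $\eta\mapsto\alpha^{[\eta]}$ is a trajectory on a short interval. Every trajectory is $h$-Lipschitz, by continuous induction. So a trajectory on a bounded interval $[0,t_1)$ has an invariant limit at $t_1$, and extends beyond $t_1$. This proves existence.

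(1) The condition is closed, so it suffices to treat $\alpha^{[\eta]}$ and $\beta^{[\eta]}$ for small $\eta$. Let $(v_i)$ be adapted for $\alpha$. We need $\beta^{[\eta]}(fv_i)\le\alpha(v_i)+\eta a_i$. This is clear if $\beta(fv_i)<\alpha(v_i)$. Otherwise it holds because $f$ induces a morphism $\ov\fD_\alpha\to\ov{\fD'}_\beta$, which respects HN-filtrations.

(2) By Lemma \ref{lem:red} and (HN4), the product of adapted bases for $\alpha_t$ and $\beta_t$ is adapted for $\alpha_t\otimes\beta_t$, and the labels add. So the continuous path $\alpha_t\otimes\beta_t$ is a trajectory. The other constructions are treated in the same way.

(3) and (4). The polygon $P(\alpha_t)$ is constant on a right neighborhood of each $t$. By $(\dagger)$, we have $P(\alpha_t)\ge P(\alpha_{t'})$ for $t'$ slightly less than $t$. So it is non-decreasing. Its vertices lie in $\Z\times\frac1e\Z$ and its slopes are bounded. Hence it is constant on some interval $[t_0,\infty)$. We claim that the trajectory is a straight line there.

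A filtration $\cF$ of $V$ by subspaces, not necessarily $\Gamma$-stable, induces a filtration of $\ov V_{\alpha_t}$. For $t\ge t_0$, let $U_t$ be the set of $\cF$ that induce the HN-filtration. It is a non-empty subset of the $\Q_p$-points of a fixed flag variety. It is compact, because the induced filtration is a locally constant function of $\cF$.

Suppose that $t'\ge t_0$ and that $\alpha_{t'}$ is near $\alpha_t$, with filtration $\cH$. If $\fN$ is an HN-step of $\ov\fD_{\alpha_t}$, then $\gr_\cH\fN$ is a subobject of $\ov\fD_{\alpha_{t'}}$ with the same rank and degree. The two polygons agree, so $\gr_\cH\fN$ is the corresponding HN-step by (HN3). Thus $U_t\subset U_{t'}$. For $t'$ slightly larger than $t$ we have equality. Indeed, $\cH$ is then the rescaled HN-filtration, and a filtration that induces a single jump at $a$ on each $\gr^a$ is the HN-filtration. By continuous induction, the sets $U_t$ decrease with $t$. So some $\cF$ lies in all of them.

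Choose an $\alpha_{t_0}$-orthogonal basis $(v_i)$ that splits $\cF$, with jumps $a_i$. Whenever this basis is orthogonal for $\alpha_t$, it is adapted, because $\cF\in U_t$. By continuous induction it is orthogonal for all $t\ge t_0$, and
\[
\alpha_t(v_i)=\alpha_{t_0}(v_i)+(t-t_0)a_i.
\]
This proves the claim. It also shows that $\cF^a=\{v:\lim\alpha_t(v)/t\le a\}$.

To identify $\cF$, choose $\fM\subset\fD$ of type HN, with filtration $\fM^{\le a}$. Let $(v'_i)$ be a basis of $T(\fM)$ that splits this filtration, with slopes $a_i'$. Let $\beta_t$ be the norm for which it is orthogonal with values $ta'_i$. The balls of $\beta_t$ correspond to the modules $\sum_ap^{\lceil ta-s\rceil}\fM^{\le a}$. So $\beta_t$ is invariant, and its reduction is filtered with the semi-stable graded pieces $(\gr^a\fM)/p$. Hence $(\beta_t)$ is a trajectory. Adding a constant to a norm commutes with the flow, so (1) gives $d(\alpha_t,\beta_t)\le d(\alpha_0,\beta_0)$. Therefore $\cF$ is the HN-filtration of $\fD$. This proves (4), and shows that $P(\alpha_{t_0})=\HN(\fD)$.

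Finally, let $\fM'=\fM(T_s(\alpha_t))$. Then $\fM'/p$ has a filtration with associated graded $\ov\fD_{\alpha_t}$. By (HN3) and (HN5),
\[
P(\alpha_t)\le\HN(\fM'/p)\le\HN(\fD).
\]
If the outer terms agree, then $\fM'$ is of type HN by (HN5).
\end{proof}

\section{Applications to Kisin modules with $G$-structure}

Let $G$ be a connected reductive group over $\Z_p$, and let $\Rep G$ be its category of representations on finite free $\Z_p$-modules. A \emph{$G$-Kisin module} over $\fS$ or $\fS_n$ is a $G$-bundle $\fP$ over that ring with an isomorphism $\varphi^*\fP[1/E]\simeq\fP[1/E]$. It gives a Kisin module $\fP(L)$ for each $L\in\Rep G$. The underlying bundle is trivial by Lang's theorem and smoothness.

\subsection{Splitting the HN-filtration}
We use two published results. Seshadri \cite[Thm.~1]{Se} proved that if $v\in L^G$ is non-zero modulo $p$, then $f(v)$ is a unit for some $f\in(\Sym^dL^\vee)^G$ with $d\ge1$. By \cite[\S3.10]{Co2}, for any $\Z_p$-algebra $A$, an exact tensor $\Q$-filtration of the functor $L\mapsto L\otimes A$ is the weight filtration of a rational cocharacter of $G_A$.

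\begin{lem}[cf.~{\cite[Prop.~1.3]{PI}}]\label{lem:split}
Let $A$ be $\F_p$ or $k[\![u]\!]$. Suppose that each $L\otimes A$ has a $\Q$-filtration by direct summands, functorial in $L$ and compatible with tensor products, duals, and symmetric and exterior powers. Then these filtrations come from a rational cocharacter of $G_A$.
\end{lem}

\begin{proof}
We must check exactness, and we may do so over the residue field. By duality, it is enough to show that a saturated subrepresentation $L'\subset L$ carries the induced filtration. By functoriality this amounts to an equality between sums of jumps. So we may replace $L'\subset L$ by $\det L'\subset\bigwedge^{\rk L'}L$, and then twist so that $L'$ is spanned by an invariant vector $v$.

We have to show that the reduction $\bar v$ does not lie in a step of negative index. Take $f$ as in Seshadri's theorem. By functoriality, $\bar f$ lies in the step of index $0$. In a basis splitting the filtration, every monomial of $\bar f$ therefore involves a coordinate dual to a vector of non-negative weight. So $\bar f$ vanishes on all steps of negative index, whereas $\bar f(\bar v)\ne0$.
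\end{proof}

\subsection{$G$-Kisin modules modulo $p^n$}

\begin{thm}\label{thm:Gn}
Let $\fP$ be a $G$-Kisin module over $\fS_n$, and let $w$ be the largest slope of $\fP(\mathrm{Lie}\,G)/p$. There is a tensor grading $\fP(L)=\bigoplus_a\fP(L)_a$ that splits the HN-filtrations modulo $p$ and has the following property. For all $L\in\Rep G$ and all $\fN$ killed by $p^n$, the inclusions of Theorem \ref{thm:main} hold with $\fM=\fP(L)$ and $\Fil^c=\bigoplus_a\fP(L)_a\otimes\fN^{\le c-a}$.
\end{thm}

\begin{proof}
Trivialize $\fP$. By (HN4) and Lemma \ref{lem:split}, the HN-filtrations modulo $p$ come from a rational cocharacter. By smoothness, it lifts to a rational cocharacter $\lambda$ over $\fS_n$. This defines the grading. Let $\cF$ be its weight filtration, and let $U$ be the unipotent subgroup with positive $\lambda$-weights.

The filtration $\varphi(\varphi^*\cF)$ over $\fS_n[1/u]$ agrees with $\cF$ modulo $p$. Since $U\cdot\cF$ is the open cell of the flag variety, we have $\varphi(\varphi^*\cF)=g\cF$ for some $g\in U(\fS_n[1/u])$ with $g\equiv1\bmod p$.

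Let $I$ be the augmentation ideal of $\mathcal O(U)$, graded positively by $\lambda$. The degrees in $I/I^2$ are at most $w$, so a homogeneous function of degree greater than $sw$ lies in $I^{s+1}$. Hence a matrix coefficient of $g$ that raises the weight by more than $sw$ is divisible by $p^{s+1}$. It follows that every homogeneous basis of every $\fP(L)$ is $w$-adapted. This applies to both $L$ and $L^\vee$, and Proposition \ref{prop:both} finishes the proof.
\end{proof}

\subsection{Flat $G$-Kisin modules}
Let $S\subset G$ be a maximal split torus over $\Z_p$. For $x\in X_*(S)_\R$, let $\alpha_{x,L}$ be the norm on $L[1/p]$ for which a weight basis of $L$ is orthogonal, with value $\langle\chi,x\rangle$ in weight $\chi$. Let $\cB$ be the set of families $g\alpha_x=(g\alpha_{x,L})_L$ with $g\in G(\Q_p)$. This is the extended Bruhat--Tits building of $G$ (see \cite{Co2}), but we only need the definition.

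Let $\fP$ be a $G$-Kisin module over $\fS$. By Lang's theorem we may identify the tensor functors $T(\fP(L))$ and $L$. Then $\Gamma$ acts through $G(\Z_p)$, and it fixes the point $x=0$ of $\cB$.

\begin{thm}\label{thm:G}
Let $(\alpha_L)_L\in\cB$ be $\Gamma$-invariant. Then $((\alpha_L)_t)_L\in\cB$ for all $t\ge0$. There is a $t_0$ such that, for all $t\ge t_0$ and all $L$, every ball of $(\alpha_L)_t$ is of type HN.
\end{thm}

The main point is that the vector field is tangent to $\cB$.

\begin{lem}\label{lem:tangent}
Let $(\alpha_L)_L\in\cB$ be invariant. There is a path $\eta\mapsto(\beta_{\eta,L})_L$ in $\cB$ such that, for each $L$, we have $\beta_{\eta,L}=\alpha_L^{[\eta]}$ for small $\eta>0$. Moreover, the multiset of slopes of $P(\alpha_L)$ is additive in short exact sequences in $\Rep G$.
\end{lem}

\begin{proof}
After conjugating the $\Gamma$-action by an element of $G(\Q_p)$, we may assume that $\alpha_L=\alpha_{x,L}$. Weight vectors identify the reduction of $\alpha_{x,L}$ with $L/p$, as tensor functors in $L$. By Lemma \ref{lem:red}, (HN4) and Lemma \ref{lem:split}, the HN-filtrations on the $L/p$ come from a rational cocharacter $\lambda$ of $G_{\F_p}$. This gives the additivity.

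Let $\Delta\subset S$ be the diagonalizable subgroup whose character group is the image of $\langle\,\cdot\,,x\rangle:X^*(S)\to\R/\Z$. The $\R/\Z$-grading of $L/p$ is its decomposition under $\Delta$. The HN-filtration is graded, so $\Delta_{\F_p}$ lies in its stabilizer, a parabolic subgroup $R\rtimes Z(\lambda)$. The unipotent radical $R$ is filtered by vector groups with linear action, on which $H^1(\Delta_{\F_p},\cdot)$ vanishes. So $\Delta_{\F_p}$ is $R(\F_p)$-conjugate into $Z(\lambda)$. After replacing $\lambda$ by an $R(\F_p)$-conjugate, which defines the same filtration, we may assume that $\lambda$ commutes with $\Delta$.

Let $H$ be the centralizer of $\Delta$ in $G$. It is smooth over $\Z_p$, and $S_{\F_p}$ is a maximal split torus of $H_{\F_p}$. So there are $g_0\in H(\Z_p)$ and $y\in X_*(S)_\Q$ with $\lambda=\bar g_0y\bar g_0^{-1}$. For $v\in L$ of weight $\chi'$, put
\[
gv=\sum_\chi p^{\langle\chi-\chi',x\rangle}(g_0v)_\chi.
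\]
The exponents of the non-zero terms are integers, because $g_0$ commutes with $\Delta$. This formula defines a tensor automorphism of $L\mapsto L[1/p]$, hence an element $g\in G(\Q_p)$. It fixes $\alpha_{x,L}$ and induces $\bar g_0$ on the reduction. So $g$ takes a weight basis of $L$ to an adapted basis, with labels $\langle\chi,y\rangle$. We may take $\beta_\eta=g\alpha_{x+\eta y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
Fix a closed immersion $G\subset\mathrm{GL}(L_0)$. Every $L$ embeds as a saturated submodule of a sum of copies of $\mathcal O(G)$, and $\mathcal O(G)$ is a quotient of $\mathcal O(\mathrm{GL}(L_0))$. So $L$ is a saturated subrepresentation of a torsion-free quotient of some $Z$, where $Z$ is a finite sum of representations $L_0^{\otimes i}\otimes(L_0^\vee)^{\otimes j}$. Families in $\cB$ respect all these operations. Hence a point of $\cB$ is determined by its value on $L_0$, depends continuously on that value, and is invariant if that value is.

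The image of $\cB$ among the norms on $L_0[1/p]$ is closed. Indeed, suppose that $g_j\alpha_{x_j,L_0}$ converges. The group $S(\Q_p)$ acts on the parameter $x$ through the translations by $X_*(S)$, so we may assume that the $x_j$ are bounded. Then the $g_j^{\pm1}$ are bounded, and $(g_j,x_j)$ has a convergent subsequence.

By Lemma \ref{lem:tangent} and continuous induction, the trajectory of $\alpha_{L_0}$ stays in this image. It therefore defines a continuous path of invariant points of $\cB$. On a right neighborhood of each time, this path coincides with that of Lemma \ref{lem:tangent}, since the two agree on $L_0$. So its value on every $L$ is a trajectory. This proves the first assertion.

Choose $t_0$ such that the polygon for $L_0$ is constant on $[t_0,\infty)$. The same then holds for $Z$. The slopes for $Z$ are the union of the slopes for the graded pieces of a filtration of $Z$, one of which is $L$. The polygon of each piece is non-decreasing. When a convex polygon rises with fixed endpoints, the sum of the squares of its slopes strictly drops. So the polygon for $L$ is also constant on $[t_0,\infty)$, and Theorem \ref{thm:flow}(3) applies.
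\end{proof}

\section{Appendix: Examples and sharpness}

In this appendix we show that the constant in Theorem \ref{thm:A} is optimal, and we give the examples mentioned in the introduction. Throughout, $w=(p-1)/e$.

\subsection{A construction}
Let $X$ be a $\Z_p$-module of finite length. Any $\fS$-lattice $\fL\subset X\otimes\fS[1/u]$ is a Kisin module for $1\otimes\varphi$. Its strict subobjects are the $\fL_Y=\fL\cap(Y\otimes\fS[1/u])$, for subgroups $Y\subset X$. Put $\iota_\fL(Y)=[Y\otimes\fS:\fL_Y]$. Since $\varphi^*$ multiplies lengths by $p$, we have
\[
\rk\fL_Y=\ell(Y),\qquad\deg\fL_Y=w\,\iota_\fL(Y).
\]

\begin{lem}\label{lem:constr}
Let $\partial_1,\dots,\partial_r$ be commuting endomorphisms of $X$ of square zero, and let $C\in\R$. There are integers $d_l$ such that $\fM=\prod_l(1+u^{-d_l}\partial_l)\fL$ has the following property. If $Y$ is stable under all the $\partial_l$, then $\iota_\fM(Y)=\iota_\fL(Y)$. Otherwise, $\iota_\fM(Y)>C$.
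\end{lem}

\begin{proof}
Choosing the $d_l$ one after another, we reduce to a single operator $1+u^{-d}\partial$. If $Y$ is $\partial$-stable, the operator is unipotent on $Y\otimes\fS[1/u]$, so it preserves indices.

Otherwise $Y_1=Y\cap\partial^{-1}Y$ is a proper $\partial$-stable subgroup of $Y$, and $\partial$ embeds $Y/Y_1$ in $X/Y$. For $y\in\fM_Y$ we have $y-u^{-d}\partial y\in\fL$, hence $\partial y\in u^d\fL+Y\otimes\fS[1/u]$. So the image of $\fM_Y$ in $(Y/Y_1)\otimes\fS[1/u]$ lies in $u^d$ times a fixed lattice. Since $\iota_\fM(Y_1)$ does not depend on $d$, we get $\iota_\fM(Y)\to\infty$ as $d\to\infty$. There are only finitely many $Y$.
\end{proof}

\subsection{Optimality of the error}

\begin{prop}\label{prop:sharp}
Let $0\le\theta<n-1$ and $\fN=\fS_n$. There are Kisin modules $\fM_1,\dots,\fM_r$ of width $w$, free of rank two over $\fS_n$, for which the first inclusion of Theorem \ref{thm:A} fails when $n-1$ is replaced by $\theta$, for every choice of adapted bases. For their duals, the second inclusion fails.
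\end{prop}

\begin{proof}
Let $X=(\Z/p^n)[f_1,\dots,f_r]/(f_1^2,\dots,f_r^2)$, with its basis of monomials $f_I$. Let $\fL$ be spanned by the $u^{|I|}f_I$. Filter $X$ by the polynomials of degree at most $i$, and give $Y\subset X$ the induced filtration. The lattice induced by $\fL_Y$ on $\gr_iY\otimes\fS[1/u]$ is $u^i\gr_iY\otimes\fS$. Hence
\[
\iota_\fL(Y)=\sum_ii\,\ell(\gr_iY).
\]
Apply Lemma \ref{lem:constr} with $\partial_l=pf_l$ and $C=n\,\ell(X)$. Then $\fM=\bigotimes_l\fM_l$, where $\fM_l$ has the basis $1+pu^{-d_l}f_l$, $uf_l$. The module $\fM_l/p$ is split, with slopes $0$ and $w$.

In any product of adapted bases, the vector $m$ with label $0$ is a unit multiple of $1$ modulo $p$. We claim that $m\notin\fM^{\le\theta w}$ if $r$ is large. Write $\fM^{\le\theta w}=\fM_Y$. Then $\iota_\fM(Y)\le\theta\,\ell(Y)$, so $Y$ is stable under all the $pf_l$. If $m\in\fM_Y$, then $Y$ contains an element congruent to $1$ modulo $p$. It therefore contains $p^{n-1}f_I$ whenever $|I|=n-1$. This gives
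\[
0\ge\sum_i(i-\theta)\,\ell(\gr_iY)\ge(n-1-\theta)\binom r{n-1}-n\theta\sum_{i\le n-2}\binom ri,
\]
which is false for large $r$.

The functor $\Hom(\cdot,\fS_n)$ is an exact duality on Kisin modules killed by $p^n$, and it negates slopes. So $\fM^{\le\theta w}$ is the annihilator of $(\fM^\vee)^{<-\theta w}$. If the second inclusion held for $\fM^\vee$ with $\theta$, then $(\fM^\vee)^{<-\theta w}$ would lie in the span of the dual basis vectors with negative labels. These kill $m$, contradicting the claim.
\end{proof}

\subsection{Three examples}

\begin{eg}\label{eg:small}
Take $n=2$ and $r=1$ in the construction above. A subgroup that is stable under $pf_1$ and contains $1$ also contains $pf_1$. So the least values of $\iota_\fM$ on subgroups of length $1,2,3,4$ are $0,1,1,2$. The slopes of $\fM$ are $0,w/2,w/2,w$.
\end{eg}

\begin{eg}\label{eg:nonfree}
With two factors that are not free over $\fS_n$, the slopes of the product are not bounded in terms of $n$ and the slopes of the factors. Let $X=\F_px_0\oplus\bigoplus_{l=1}^r(\Z/p^2)x_l$, and let $\fL$ be spanned by $u^{-r-1}x_0,x_1,\dots,x_r$. Let $\partial_l$ send $x_0$ to $px_l$ and kill $x_1,\dots,x_r$. Apply Lemma \ref{lem:constr} with $C=0$.

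A proper subgroup of $X[p]$ that is stable under all the $\partial_l$ lies in $pX$. So $\fM[p]$ is semi-stable of slope $-w$, while $\fM/\fM[p]$ is semi-stable of slope $0$. But $\fM\otimes\fS_1=\fL/p$ has $-(r+1)w$ as a slope.
\end{eg}

\begin{eg}\label{eg:SL2}
Let $\fM'$ be free over $\fS$ on $m_1,m_2$, with
\[
\varphi(m_1)=Em_1+pm_2,\qquad\varphi(m_2)=E^{-4}m_1+E^{-1}(1+pE^{-4})m_2.
\]
The determinant is $1$. Suppose that a primitive vector $xm_1+ym_2$ of $\fM'/p$ spans a subobject, with eigenvalue $c$. Then
\[
cx=u^e\varphi(x)+u^{-4e}\varphi(y),\qquad cy=u^{-e}\varphi(y).
\]
If $y=0$, the slope is $1$. Otherwise $v_u(c)=-e+(p-1)v_u(y)\ge-e$. If $v_u(c)\le0$, then $v_u(\varphi(y))\le2e$, which contradicts the first equation. So all subobjects of rank one have positive slope, and $\fM'/p$ is a simple semi-stable object of slope $0$.

A module of type HN isogenous to $\fM'$ is semi-stable modulo $p$. Scale it to lie in $\fM'$ but not in $p\fM'$. By (HN2) it surjects onto $\fM'/p$, so it equals $\fM'$. Now $\fM=\fS m_1\oplus\fS pm_2$ is an $\mathrm{SL}_2$-Kisin module, and $T(\fM)$ has index $p$ in $T(\fM')$. So no $\Gamma$-stable $\mathrm{SL}_2(\Q_p)$-translate of $T(\fM)$ is of type HN.
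\end{eg}

\begin{thebibliography}{HKKP}

\bibitem[Co1]{Co1} C. Cornut, \emph{On Harder--Narasimhan filtrations and their compatibility with tensor products}, Confluentes Math. \textbf{10} (2018); arXiv:1703.08047.

\bibitem[Co2]{Co2} C. Cornut, \emph{Filtrations and buildings}, Mem. Amer. Math. Soc. \textbf{266} (2020); arXiv:1411.5567.

\bibitem[CPI]{CPI} C. Cornut and M. Peche Irissarry, \emph{Harder--Narasimhan filtrations for Breuil--Kisin--Fargues modules}, Ann. H. Lebesgue \textbf{2} (2019); arXiv:1801.03341.

\bibitem[Fa1]{Fa1} L. Fargues, \emph{La filtration de Harder--Narasimhan des sch\'emas en groupes finis et plats}, J. Reine Angew. Math. \textbf{645} (2010).

\bibitem[Fa2]{Fa2} L. Fargues, \emph{Th\'eorie de la r\'eduction pour les groupes $p$-divisibles}, arXiv:1901.08270.

\bibitem[Fo]{Fo} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux I}, The Grothendieck Festschrift II, Progr. Math. \textbf{87}, Birkh\"auser, 1990.

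\bibitem[HKKP]{HKKP} F. Haiden, L. Katzarkov, M. Kontsevich and P. Pandit, \emph{Towards categorical K\"ahler geometry}, arXiv:2609.00978.

\bibitem[Ki]{Ki} M. Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry and number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006.

\bibitem[La]{La} S. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. \textbf{101} (1975).

\bibitem[LW]{LW} B. Levin and C. Wang-Erickson, \emph{A Harder--Narasimhan theory for Kisin modules}, Algebr. Geom. \textbf{7} (2020); arXiv:1606.00914.

\bibitem[PI]{PI} M. Peche Irissarry, \emph{The reduction of $G$-ordinary crystalline representations with $G$-structure}, arXiv:1611.08529.

\bibitem[Se]{Se} C. S. Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. \textbf{26} (1977).

\end{thebibliography}

\end{document}
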